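\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\Alt}[1]{\mathfrak{A}_{#1}}
\newcommand{\s}{\sigma}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newc\ommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spin}{sp}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\dv}{div}

\title{Hurwitz Equivalence of Transitive Factorizations into Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify primitive factorizations of a permutation into cycles, up to Hurwitz moves and conjugation; that is, we find the connected components of the spaces of indecomposable meromorphic functions with prescribed orders of poles and critical points. The classification holds for every permutation and in every genus, provided the degree exceeds a bound depending only on the longest factor. There is one class in genus zero. In genus one the classes correspond to the divisors of an explicit integer, and in higher genus there are one or two, separated by a spin invariant. In large degree this extends the theorems of Clebsch, Hurwitz, Kluitmann and Natanzon on transpositions, of Fried on 3-cycles, and of Liu and Osserman on genus zero. The method is to locate a large cactus in the factorization, prune the other factors, and treat what remains by a connectedness theorem over the moduli space of higher spin curves.
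\end{abstract}

\section{Introduction}

We first fix some notation. Permutations are composed from right to left, and $\Sym{n}$ and $\Alt{n}$ are the symmetric and alternating groups. The \emph{support} $\supp\s$ is the set of symbols moved by $\s$. For a sequence $F$ of permutations, $\supp F$ is the union of their supports, $\gen{F}$ is the group they generate, and $zFz^{-1}$ is obtained by conjugating each of them by $z$. A set $B$ is a \emph{block} of a group if each element maps $B$ onto $B$ or onto a set disjoint from $B$.

For a vector $\bi=(i_2,i_3,\ldots)$ of nonnegative integers we put $|\bi|=\sum_l(l-1)i_l$. The vector $\bd_l$ has entry $1$ in position $l$ and $0$ elsewhere. Vectors are compared entrywise.

\subsection{Cycle Factorizations of Arbitrary Genus}

A \textbf{cycle factorization} of $\pi$ is a sequence $F=(\s_1,\ldots,\s_r)$ of cycles of length at least two such that $\pi=\s_1\cdots\s_r$ and $\gen{F}$ is transitive on $\supp F$. We always regard $\pi$ as a permutation of $\supp F$. We write $n$ for the size of this set and $\alpha_1,\ldots,\alpha_m$ for the lengths of the cycles of $\pi$, fixed points included. The \textbf{cycle index} of $F$ is the vector $\bi$ in which $i_l$ counts the factors of length $l$. We call $F$ \textbf{primitive} if $\gen{F}$ is.

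Once $r$ points of $\C$ and a system of paths to them are chosen, $F$ is the monodromy of a meromorphic function $f$ of degree $n$ on a compact connected Riemann surface $X$. Its poles have orders $\alpha_1,\ldots,\alpha_m$, and each factor of length $l$ accounts for one zero of $df$, of order $l-1$. Primitivity means that $f$ is not a composition of two maps of smaller degree. The genus $g$ of $X$, called the \textbf{genus} of $F$, satisfies
\begin{equation}\label{eq:RH}
 |\bi|=n+m-2+2g .
\end{equation}
A pair $(\pi,\bi)$ is \textbf{admissible} if \eqref{eq:RH} holds for some integer $g\ge0$.

Irving~\cite{Irving} counted the factorizations of genus zero with $m\le2$, extending work of Goulden and Jackson~\cite{GJ}. Up to normalization, such a count is the degree of a covering: the \emph{Hurwitz space} of all the functions $f$ covers the space of configurations of their critical values. Our subject is the decomposition of this covering into connected components.

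\subsection{Equivalence up to Hurwitz Moves}

In~\cite{BI,Irving}, factorizations are identified when they differ by exchanges of adjacent disjoint factors. Such an exchange is a special case of the \textbf{Hurwitz move}
\[
 (\ldots,\s,\tau,\ldots)\longleftrightarrow(\ldots,\tau,\tau^{-1}\s\tau,\ldots),
\]
which records the effect of interchanging two critical values. We write $F\sim F'$ if $F$ and $F'$ are connected by Hurwitz moves. They are \textbf{topologically equivalent} if $F\sim zF'z^{-1}$ for some permutation $z$. Topological classes correspond to components of the Hurwitz space; see~\cite[Chapter~5]{LZ}.

Clebsch and Hurwitz~\cite{Hurwitz} proved that the factorizations of the identity into a given number of transpositions form one class, a theorem that underlies the classical proof of the connectedness of the moduli space of curves. Kluitmann~\cite{Kluitmann} and Natanzon~\cite{Natanzon} extended it to every $\pi$. Fried~\cite{Fried} showed that factorizations of the identity into 3-cycles form one class in genus zero and, for $n\ge5$, two classes in each positive genus. Liu and Osserman~\cite{LO} proved that there is one class for arbitrary lengths when $\pi$ is the identity and $g=0$. In positive genus their result is conditional and requires $3g$ transpositions. Other general results need many transpositions~\cite{Kulikov,Wajnryb} or, like the Conway--Parker theorem~\cite[Appendix]{FV}, fix the group and let the number of factors in each conjugacy class grow.

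Invariants of a topological class can be read from $df$. Let $d=d(F)$ be the greatest common divisor of the orders of its zeros and poles:
\[
 d:=\gcd\big(\{l-1: i_l>0\}\cup\{\alpha_1+1,\ldots,\alpha_m+1\}\big).
\]
We define the \textbf{spin type} $\spin(F)$ as follows.
\begin{itemize}
\item If $g=1$, choose smooth simple closed curves $\gamma_1,\gamma_2$ on $X$ that cross once and avoid the zeros and poles of $df$. Let $w_j$ be the turning number of the plane curve $f\circ\gamma_j$. Then $\spin(F):=\gcd(d,w_1,w_2)$. This is Boissy's \emph{rotation number}~\cite{Boissy}.
\item If $g\ge2$ and $d$ is even, then $\pi$ and all the factors have odd order. Each has a unique lift of odd order to the spin double cover of $\Alt{n}$, which we mark with a tilde. The sign $\spin(F)$ is defined by $\tilde\s_1\cdots\tilde\s_r=\spin(F)\,\tilde\pi$. This is the \emph{lifting invariant} of Fried and Serre~\cite{Fried,Serre}.
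\item In all other cases $\spin(F):=1$.
\end{itemize}
The number of possible spin types is therefore
\[
 \nu(g,d):=\begin{cases}
 1 & \text{if } g=0,\\
 \text{the number of positive divisors of } d & \text{if } g=1,\\
 \gcd(2,d) & \text{if } g\ge2 .
 \end{cases}
\]
Following Kontsevich and Zorich~\cite{KZ}, Boissy classified the components of the \emph{stratum} of all meromorphic differentials with the same orders of zeros and poles as $df$. There are $\nu(g,d)$ of them when $r\ge3$. Lee~\cite{Lee} has studied the components of the locus on which all residues vanish. The Hurwitz space corresponds to the locus on which all \emph{periods} vanish. For the question of when it is nonempty, see~\cite{CF,CKT}. The new content of the theorems below is the uniqueness of the class with a given spin type.

\subsection{Outline of the Paper and Statement of Results}

Our main result is that, in large degree, the spin type is the only invariant.

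\begin{thm}\label{thm:main}
Let $k\ge3$. Let $(\pi,\bi)$ be admissible of genus $g$, with $\pi\in\Sym{n}$ and $i_l=0$ for $l>k$. Suppose that
\[
 n\ \ge\ \min\big\{\,13k^5(2g+1),\ 2^{5k^2}\big\}.
\]
Then the primitive cycle factorizations of $\pi$ with cycle index $\bi$ form exactly $\nu(g,d)$ topological classes, one of each spin type. \qed
\end{thm}

Thus each component of the stratum contains exactly one connected family of differentials of indecomposable functions. Note that $\pi$ is unrestricted and that the second bound does not involve $g$. Primitivity is automatic if $n>k(2g+2)$ or if all factors have prime length (Lemma~\ref{lem:blocks}), but it cannot be omitted in general (Example~\ref{ex:imprimitive}). In particular, for $n\ge13k^5$ the genus zero factorizations of~\cite{Irving} with given product and cycle index form a single class. Taking $\pi$ to be the identity settles the higher genus version of the problem of Liu and Osserman in large degree.

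\begin{cor}
Let $k\ge3$ and $n\ge2^{5k^2}$. Consider the indecomposable coverings of the sphere of degree $n$ and genus $g$ with one ramified point over each branch point, the ramification indices being prescribed, at most $k$, and consistent with the Riemann--Hurwitz formula. Their Hurwitz space has two components if $g\ge1$ and all the indices are odd, and one component otherwise. \qed
\end{cor}

Section~\ref{sec:prelim} collects the elementary tools. In Section~\ref{sec:frequent} we prove the following theorem, which needs neither primitivity nor a bound on the lengths.

\begin{thm}\label{thm:frequent}
Let $(\pi,\bi)$ be admissible of genus $g$, where $\pi$ has $m$ cycles, and suppose that $i_l\ge3g+2lm$ for some $l$. Then the cycle factorizations of $\pi$ with cycle index $\bi$ form exactly $\nu(g,d)$ topological classes, one of each spin type. \qed
\end{thm}

For instance, the genus one factorizations of a full cycle into $r\ge2l+3$ cycles of length $l$ fall into as many classes as $l-1$ has divisors. The proof writes $df$ as the $(l-1)$-st power of a section of a line bundle, which turns exactness into a small number of polynomial equations on a projective space. This device was used with squares by Artebani and Pirola~\cite{AP} to construct functions with even monodromy.

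Section~\ref{sec:short} is combinatorial. We show that a large cactus can be extracted from every primitive factorization, and that in its presence other factors can be pruned until Theorem~\ref{thm:frequent} applies. Comments on the limits of the method are given in \S\ref{ssec:further}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hurwitz Moves and Hurwitz Spaces}

For sequences of cycles $E$ and $F$, write $E\preceq F$ if $F\sim(E,E')$ for some $E'$. This relation is transitive. The following facts are standard.
\begin{itemize}
\item[(H1)] A factor can be moved to the left unchanged, conjugating those it passes. Hence $E\preceq F$ for every subsequence $E$ of $F$.
\item[(H2)] If $F$ has product $\pi$, then $F\sim\pi F\pi^{-1}$.
\item[(H3)] A run of consecutive factors can take part in Hurwitz moves as though it were a single factor equal to its product. In particular, a pair $(\tau,\tau^{-1})$ can be moved to any position, and conjugated by any element of the group generated by the other factors, without changing those factors.
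\item[(H4)] If $E\preceq F$ are both cycle factorizations, then by (H1) we have $F\sim(E,\rho_1,\ldots,\rho_q)$ where each $\rho_j$ meets the support of the factors preceding it.
\end{itemize}

Let $\Rot(\pi)$ be the abelian group generated by the cycles of $\pi$. For factorizations of $\pi$, write $F\approx F'$ if $F\sim zF'z^{-1}$ for some $z\in\Rot(\pi)$. By Riemann's existence theorem, the $\approx$-classes correspond to the components of the Hurwitz space with \emph{labelled} poles. We shall prove both theorems for $\approx$. This suffices, since $\approx$ refines topological equivalence and the spin type is unaffected by conjugation.

\subsection{The Spin Type}\label{ssec:spin}

The line bundle $\Theta=\mathcal{O}_X(\frac1d\dv df)$ is a $d$-th root of the canonical bundle $K_X$. It determines the spin type, as follows.

Let $g=1$, and write $df=h\zeta$ with $\zeta$ a holomorphic form. A nonseparating simple curve on a flat torus has turning number zero, so $w_j$ is the winding number of $h\circ\gamma_j$ about $0$. The bundle $\Theta^q$ is trivial exactly when $h^q$ has a meromorphic $d$-th root, that is, when $d$ divides $qw_1$ and $qw_2$. Hence $\Theta$ has order $d/\spin(F)$.

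Let $g\ge2$ and let $d$ be even. Serre's theorem~\cite{Serre} states that
\[
 \spin(F)=(-1)^{h^0(X,\Theta^{d/2})+\sum_x(e_x^2-1)/8},
\]
where $e_x$ is the ramification index of $f$ at $x\in X$.

The order of a torsion bundle and the parity of a theta characteristic~\cite{Mumford} are locally constant in families. So $\spin(F)$ is well defined and depends only on the topological class of $F$.

Call a cycle $\tau$ \textbf{transversal} to $\pi$ if its symbols lie in distinct cycles of $\pi$. In $\pi\tau^{-1}$ these cycles are merged into one, and the other cycles of $\pi$ are unchanged.

\begin{lem}\label{lem:append}
Let $E$ be a cycle factorization and $\tau$ an $l$-cycle with $\supp\tau\subseteq\supp E$.
\begin{itemize}
\item[(a)] Suppose that $\tau$ is transversal to the product $\pi$ of $F=(E,\tau)$. Then $E$ and $F$ have the same genus, and $\spin(F)=\Phi(\spin(E))$ for a map $\Phi$ depending only on $\pi$, $\tau$ and the cycle index. The map $\Phi$ is a surjection between the sets of possible spin types, and is a bijection if $d(E)=d(F)$.
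\item[(b)] If $E$ has genus at least two and has a factor of length $l$, then $\spin(E,\tau,\tau^{-1})=\spin(E)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The genera agree by \eqref{eq:RH}. If $\tau$ meets the cycles indexed by $J$, the length of the merged cycle, plus one, is
\begin{equation}\label{eq:merged}
 \sum_{j\in J}(\alpha_j+1)-(l-1).
\end{equation}
So $d(F)$ divides $d(E)$. Let $g=1$. The two coverings are isomorphic over a disc containing the branch points of $E$, and $\gamma_1,\gamma_2$ can be chosen over this disc. Thus $\spin(F)=\gcd(d(F),\spin(E))$. If $g\ge2$ and $d(F)$ is even, then $\Phi$ is multiplication by the sign that compares $\widetilde{\pi\tau^{-1}}\,\tilde\tau$ with $\tilde\pi$. In the remaining cases $F$ has only one possible spin type.

(b) Neither $d$ nor the product of the lifts is changed.
\end{proof}

\subsection{Stars and Blocks}

\begin{lem}\label{lem:star}
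Let $F$ be a cycle factorization and $x\in\supp F$. Then $F\sim F'$ where every factor of $F'$ moves $x$.
\end{lem}

\begin{proof}
Consider first two cycles $\s,\rho$ whose supports have nonempty intersection $I$, and put $t=\s\rho$. On $\supp\s\setminus I$ we have $t=\s$, and on $\supp\rho\setminus I$ we have $t^{-1}=\rho^{-1}$. So the $t$-orbit of any symbol of either support meets $I$. By (H2) we may conjugate the pair by a power of $t$, and so arrange that both factors move that symbol.

Now choose $F'\sim F$ with as many factors moving $x$ as possible, and place these first. If there are other factors, then by transitivity one of them, $\rho$, meets the support of a factor $\s$ that moves $x$. Move $\rho$ to the left until it follows $\s$. Since $\rho$ fixes $x$, the factors that moved $x$ still do. The first paragraph, applied to $(\s,\rho)$, contradicts maximality.
\end{proof}

\begin{lem}\label{lem:two}
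In a cycle factorization of genus $g$, at most $2g+2$ factors move both of two given symbols.
\end{lem}

\begin{proof}
Lift to $X$ the paths joining the base point to the critical values. The symbols are the preimages of the base point, and the critical point of a factor is joined to each symbol it moves. If $q$ factors move $x$ and $y$, we obtain $q$ internally disjoint paths from $x$ to $y$, with the same cyclic order at both ends. A regular neighbourhood of their union has Euler characteristic $2-q$. It has at most two boundary circles, as the square of a $q$-cycle has at most two orbits. Its genus is therefore at least $(q-2)/2$.
\end{proof}

\begin{lem}\label{lem:blocks}
Let $F$ be a cycle factorization of genus $g$ on $n$ symbols with factors of length at most $k$. Suppose that $\gen{F}$ preserves a partition into blocks of size $b$, where $1<b<n$. Then each factor either is supported in one block, or is supported on a union of at least two blocks, which it permutes in a single cycle. Moreover $b\le k/2$, some factor has composite length, and $n\le k(2g+2)$.
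\end{lem}

\begin{proof}
A cycle whose support meets two blocks permutes transitively the blocks it meets, and so moves all their symbols. By transitivity, the supports of these factors cover $\supp F$. This gives all but the last claim. For that, assume by Lemma~\ref{lem:star} that all factors move $x$. Those of the second kind then move the whole block of $x$, so there are at most $2g+2$ of them by Lemma~\ref{lem:two}.
\end{proof}

\begin{exmp}\label{ex:imprimitive}
On the symbols $\pm1,\ldots,\pm q$, let $\tau_j$ be the 4-cycle $(1,j,-1,-j)$. The sequence $(\tau_2,\tau_2^{-1},\ldots,\tau_q,\tau_q^{-1})$ is a cycle factorization of the identity with blocks $\{j,-j\}$. For large $q$ its class is additional to the single class given by Theorem~\ref{thm:main}. \qed
\end{exmp}

\section{Factorizations with a Frequent Cycle Length}\label{sec:frequent}

In this section we embed the Hurwitz space in a normal space that is proper over a base with known components. The section ends with a proof of Theorem~\ref{thm:frequent}. Moduli spaces are complex orbifolds, and local statements refer to orbifold charts.

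\subsection{Spin Curves and Periods}

We rely on three known results.
\begin{itemize}
\item[(J)] (Jarvis~\cite{Jarvis}.) Let $a\ge1$ and $\mu_1,\ldots,\mu_q$ be integers, with $a$ dividing $2g-2-\sum\mu_i$ and $2g-2+q>0$. The moduli space of smooth curves $X$ of genus $g$ with distinct labelled points $x_1,\ldots,x_q$, a line bundle $L$, and an isomorphism $L^a\cong K_X(-\sum\mu_ix_i)$ is smooth of dimension $3g-3+q$. It has $\nu(g,\gcd(a,\mu_1,\ldots,\mu_q))$ components.
\item[(P)] (Period coordinates~\cite{BCGGM,Boissy}.) Consider curves $X$ with a nonzero meromorphic form $\omega$ having prescribed orders at a nonempty set $P$ of poles and at a nonempty set $Q$ of other marked points, and no zeros or poles elsewhere. Order zero is allowed on $Q$. The class of $\omega$ in $H^1(X\setminus P,Q;\C)$ is a system of local coordinates on their moduli space. In particular, taking the class in $H^1(X\setminus P;\C)$ is a submersion. The exact forms $df$ make up a locus of dimension $|Q|-1$, on which the differences of the values of $f$ at $Q$ are local coordinates.
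\item[(C)] The common zero set in $\PP^N$ of fewer than $N$ forms of the same positive degree is nonempty and connected. This is the connectedness theorem for arbitrary linear sections~\cite[\S3.3]{Lazarsfeld}, applied to a Veronese embedding.
\end{itemize}

\subsection{A Partial Compactification}

Assume the hypothesis of Theorem~\ref{thm:frequent}, and put $a=l-1$ and $t=i_l-2$, so that
\begin{equation}\label{eq:t}
 t\ge3g+2am .
\end{equation}
Of the $r$ zeros of $df$, we leave $t$ zeros of order $a$ unlabelled. The other $p=r-t\ge2$ are labelled $z_1,\ldots,z_p$ and have orders $a_1,\ldots,a_p$. Let $\mathcal{S}$ be the moduli space of curves $X$ with distinct points $P_1,\ldots,P_m,z_1,\ldots,z_p$, a line bundle $L$, and an isomorphism
\[
 L^a\cong K_X\Big(\sum_j(\alpha_j+1)P_j-\sum_ia_iz_i\Big).
\]
By \eqref{eq:RH}, $L$ has degree $t$. For a section $\eta$ of $L$, we regard $\eta^a$ as a meromorphic form.

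The bundle $\Theta=L^{a/d}\big(\sum\frac{a_i}{d}z_i-\sum\frac{\alpha_j+1}{d}P_j\big)$ is a $d$-th root of $K_X$, so the formulas of \S\ref{ssec:spin} define a locally constant spin type on $\mathcal{S}$. As the Jacobian of $X$ is divisible, every $d$-th root of $K_X$ arises from some $L$, and for even $d$ every theta characteristic is of the form $\Theta^{d/2}$. So all $\nu(g,d)$ spin types occur. By (J), \emph{the space $\mathcal{S}$ has exactly one component of each spin type}.

Call $P_j$ \textbf{large} if $\alpha_j\ge2a$ and \textbf{small} otherwise. Let there be $m_0$ small poles, and let $P^+$ be the set of large poles, of size $m_1$. We have $m_1\ge1$, because $\sum(\alpha_j+1)=|\bi|+2-2g>2am$. Set
\[
 \Delta:=\sum_{P_j\text{ small}}(\alpha_j+1)P_j+\sum_{P_j\text{ large}}P_j .
\]
Let $\mathcal{B}\to\mathcal{S}$ parametrize the jets $\epsilon\in H^0(L|_\Delta)$ that are nonzero at every $P_j$ and for which $\epsilon^a$ has residue zero at each small pole. At a small pole, this condition expresses the last Taylor coefficient of $\epsilon$ in terms of the others. So $\mathcal{B}\to\mathcal{S}$ is a fibre bundle with smooth connected fibres of dimension $\deg\Delta-m_0$.

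By \eqref{eq:t}, the degree of $L(-\Delta)$ is at least $3g+m_1$, so its first cohomology vanishes. The spaces
\[
 \big\{(\lambda,\eta)\in\C\oplus H^0(X,L)\ :\ \eta|_\Delta=\lambda\epsilon\big\}
\]
therefore form a vector bundle $V$ over $\mathcal{B}$. The fibres of $\PP V$ have dimension
\[
 N=t-\deg\Delta-g+1\ \ge\ 2g+m_1+1 .
\]
At any point of $\PP V$, the form $\omega=\eta^a$ is nonzero and has no residue at a small pole. It thus defines a class in $H^1(X\setminus P^+;\C)$, a space of dimension $c=2g+m_1-1$. Let $Z\subseteq\PP V$ be the analytic subspace on which this class vanishes, that is, on which $\omega$ is exact. Locally over $\mathcal{B}$ it is defined by $c$ holomorphic equations, homogeneous of degree $a$ on the fibres.

Let $Z^\circ\subseteq Z$ be the open set on which $\lambda\ne0$ and $\eta$ has $t$ distinct zeros, none of them at a point $z_i$. On $Z^\circ$ we may take $\lambda=1$, and then $\omega$ and the marked points determine $(L,\eta,\epsilon)$. So $Z^\circ$ is the space of exact forms $df$ with the prescribed orders, with the poles and $p$ of the zeros labelled.

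\begin{prop}\label{prop:normal}
The space $Z$ is normal, and $Z\setminus Z^\circ$ is a nowhere dense analytic subset.
\end{prop}

\begin{proof}
Every irreducible component of $Z$ has dimension at least
\[
 \dim\PP V-c=(3g-3+m+p)+(\deg\Delta-m_0)+N-c=r-1 .
\]
Stratify $Z$ according to whether $\lambda$ vanishes, the orders of $\eta$ at the marked points, and the multiplicities of its other zeros. On a stratum, let $v$ be the number of these other zeros and $u$ the number of points of $P^+$ at which $\omega$ is holomorphic. Being exact and nonzero, $\omega$ has a pole, so (P) applies.

If $\lambda\ne0$, then $u=0$ and the stratum has dimension $p+v-1$. This is $r-1$ on $Z^\circ$ and is smaller elsewhere.

If $\lambda=0$, then $\eta$ vanishes on $\Delta$, so $\omega$ is holomorphic at each small pole. At each of the $u$ large poles where it is holomorphic, $\eta$ has order at least $(\alpha_j+1)/a>2$. Hence $v\le t-\deg\Delta-2u$. A point of the stratum is given by the marked curve with $\omega$ up to a scalar, together with $\epsilon$. In (P) we have $|Q|=p+v+m_0+u$, so the dimension is at most
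\[
 (p+v+m_0+u-2)+(\deg\Delta-m_0)\ \le\ r-2-u .
\]
It follows that $Z$ is a local complete intersection of pure dimension $r-1$, that $Z^\circ$ is dense, and that the locus $u\ge1$ has codimension at least two.

We claim that $Z$ is smooth at any point with $u=0$. There every point of $P^+$ is a pole of $\omega$. By (P), we can deform $(X,\omega)$, keeping all orders fixed and the residues at small poles zero, in a smooth family that maps submersively to $H^1(X\setminus P^+;\C)$. This family lifts to $V$. Indeed, the divisor of $\eta$ moves with that of $\omega$, and this determines $L$ and $\eta$. We keep $\lambda$ fixed and put $\epsilon=\lambda^{-1}\eta|_\Delta$ if $\lambda\ne0$. If $\lambda=0$ we continue $\epsilon$ by any local section of $\mathcal{B}\to\mathcal{S}$. So the $c$ equations of $Z$ have independent differentials at the point, proving the claim.

By Serre's criterion, a local complete intersection that is smooth in codimension one is normal.
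\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:frequent}:}
The map $Z\to\mathcal{B}$ is proper. Since $c<N$, its fibres are nonempty and connected by (C). So the components of $Z$ correspond to those of $\mathcal{B}$, and hence to those of $\mathcal{S}$. A connected normal space remains connected when a nowhere dense analytic subset is removed. By Proposition~\ref{prop:normal}, $Z^\circ$ therefore has exactly one component of each spin type. By (P), the locus in $Z^\circ$ where two critical values of $f$ coincide is again analytic and nowhere dense, and we remove it too.

What is left is the Hurwitz space with labelled poles and $p$ labelled critical points, modulo the addition of constants to $f$. Forgetting the labels of the critical points is continuous and surjective, and it preserves the spin type. So there is exactly one $\approx$-class of each spin type. \qed

\section{Factorizations into Short Cycles}\label{sec:short}

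We now remove the restrictions on $g$ and $m$, and so prove Theorem~\ref{thm:main}. Throughout this section $k\ge3$, all factors have length at most $k$, and
\[
 s:=13k^2 .
\]
The choice of $s$ ensures that
\begin{equation}\label{eq:range}
 \text{Theorem~\ref{thm:frequent} applies whenever $g\le k^2$, $m\le5k$, and $i_l\ge s$ for some $l$.}
\end{equation}

\subsection{Flowers and Cacti}

A \textbf{flower} of size $M\ge2$ is a sequence of $M$ cycles such that
\begin{itemize}
\item any two of their supports intersect in the same nonempty set $K$, the \textbf{kernel};
\item the \textbf{petal} $\supp\s\setminus K$ of each member $\s$ is nonempty;
\item any two members are conjugate by a permutation that fixes $K$ pointwise.
\end{itemize}
If $|K|=1$, the product is a single cycle and the associated polymap is a cactus in the sense of~\cite{Irving}. Our aim is the following.

\begin{prop}\label{prop:cactus}
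Let $F$ be a primitive cycle factorization of genus $g$ on $n$ symbols, where $n$ satisfies the bound of Theorem~\ref{thm:main}. Then $\Sigma\preceq F$ for some flower $\Sigma$ of size $s$ whose kernel is a single symbol.
\end{prop}

The sunflower lemma will supply a flower, and the work lies in shrinking its kernel.

\begin{lem}\label{lem:twist}
Let $\s,\rho$ be cycles whose supports intersect in $K\ne\emptyset$, and suppose that $K$ is not a block of $\gen{\rho}$. Then $(\s')\preceq(\s,\rho)$ for a conjugate $\s'$ of $\s$ that moves some but not all symbols of $K$.
\end{lem}

\begin{proof}
Let $j\ge1$ be least such that $\rho^jK$ meets $K$. Then $\rho^jK\ne K$, since otherwise $K$ would be a block. With $t=\s\rho$, the minimality of $j$ gives $t^{j-1}K=\rho^{j-1}K$. So $h=\rho t^{j-1}$ maps $K$ onto $\rho^jK$, which has some but not all of its symbols in $\supp\s$. Take $\s'=h^{-1}\s h$. It is obtained by one Hurwitz move followed by (H2).
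\end{proof}

\begin{lem}\label{lem:shrink}
Let $F$ be primitive, and let $\Sigma\preceq F$ be a flower of size $M\ge3k+3$ whose kernel $K$ has at least two symbols. Then $\Sigma'\preceq F$ for a flower $\Sigma'$ of size at least $M/3$ with a smaller kernel.
\end{lem}

\begin{proof}
Either $K$ is a block of $\gen{\s}$ for every member $\s$ of $\Sigma$, or it is so for none. In the second case, group the members into consecutive pairs. Any two pairs are conjugate by a permutation fixing $K$ pointwise, so we may apply the moves of Lemma~\ref{lem:twist} identically to each. The resulting cycles $\s'$ form a flower of size $\lfloor M/2\rfloor$ whose kernel is a proper subset of $K$.

Assume now the first case. Each member then maps $K$ into its petal. The translates of $K$ partition $\supp\Sigma$, and the members induce cycles on these blocks that have only the block $K$ in common. So the product of $\Sigma$ permutes these blocks in a single cycle. We proceed in three steps.

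\smallskip
\emph{Step 1: a factor that breaks a block.} Write $F\sim(\Sigma,\rho_1,\ldots,\rho_q)$ as in (H4). Since $F$ is primitive, there is a least $j$ such that $K$ is not a block of $\gen{\Sigma,\rho_1,\ldots,\rho_j}$. Put $\rho=\rho_j$ and $E=(\Sigma,\rho_1,\ldots,\rho_{j-1})$. Let $\mathcal{K}$ be the partition of $\supp E$ into the translates of $K$ under $\gen{E}$.

We claim that some $B\in\mathcal{K}$ is not a block of $\gen{\rho}$. A block of $\gen{\rho}$ of size $|K|$ either misses $\supp\rho$, or contains $\supp\rho$, or is an orbit in $\supp\rho$ of the subgroup of order $|K|$. Suppose the claim fails. If a member of $\mathcal{K}$ contains $\supp\rho$, then $\rho$ preserves $\mathcal{K}$. Otherwise the members meeting $\supp\rho$ are orbits of that subgroup. Adjoining its remaining orbits in $\supp\rho$, which lie outside $\supp E$, gives a partition preserved by $\gen{E,\rho}$. Either way the choice of $j$ is contradicted.

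\smallskip
\emph{Step 2: moving the flower to $B$.} By (H3), treat $\Sigma$ as a single factor of $E$. It acts on $\mathcal{K}$ as a cycle. By Lemma~\ref{lem:blocks}, each other factor of $E$ acts as a cycle or trivially. Discard the trivial ones using (H1). The induced sequence is a cycle factorization on $\mathcal{K}$, so by Lemma~\ref{lem:star} there are Hurwitz moves after which all its factors move $B$. Performing the same moves on the factors themselves replaces $\Sigma$ by a conjugate under $\gen{E}$ whose support contains $B$. By (H2) we may conjugate this flower by a power of its own product, and so make $B$ its kernel. The factor $\rho$ has not changed.

Discard the at most $k-1$ members whose petals meet $\supp\rho$. If $B\subseteq\supp\rho$, apply Lemma~\ref{lem:twist} to the last member and $\rho$, replace this pair by $\s'$, and rename $\s'$ as $\rho$. In all cases we now have
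\[
 (\s_1,\ldots,\s_{2M'},\rho)\preceq F,\qquad M'=\lfloor(M-k)/2\rfloor\ge M/3 .
\]
Here the $\s_i$ form a flower with kernel $B$, and each maps $B$ into its petal. The cycle $\rho$ avoids the petals, moves some but not all symbols of $B$, and moves a symbol outside $B$.

\smallskip
\emph{Step 3: shrinking the kernel.} The set $B'=\rho^{-1}B$ meets $B$, differs from $B$, and avoids the petals. Move $\rho$ to the left past $M'$ members and discard it. This gives
\[
 (\s_1,\ldots,\s_{M'},\tau_1,\ldots,\tau_{M'})\preceq F,
\]
where $\tau_i=\rho^{-1}\s_{M'+i}\rho$. The $\tau_i$ form a flower with kernel $B'$ and unchanged petals.

A Hurwitz move replaces the middle pair $(\s_{M'},\tau_1)$ by $(\tau_1',\s_{M'})$, where $\tau_1'=\s_{M'}\tau_1\s_{M'}^{-1}$. The support of $\tau_1'$ consists of $B'\setminus B$, the petal of $\tau_1$, and part of the petal of $\s_{M'}$. So $\tau_1'$ is disjoint from $\s_1,\ldots,\s_{M'-1}$ and commutes past them. Discard $\s_{M'}$, repeat with $(\s_{M'-1},\tau_2)$, and so on. The result $(\tau_1',\ldots,\tau_{M'}')$ is a flower with kernel $B'\setminus B$, which is nonempty and smaller than $K$.
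\end{proof}

\noindent\textbf{Proof of Proposition~\ref{prop:cactus}:}
By Lemma~\ref{lem:star}, assume that all factors move a symbol $x$. There are at least $n/k$ distinct supports, so we can select at least $n/k^2$ factors with distinct supports and a common length $l$.

Suppose that $n\ge13k^5(2g+1)$. By Lemma~\ref{lem:two}, each factor shares a symbol other than $x$ with at most $(k-1)(2g+1)$ others. A greedy choice gives at least $n/(k^3(2g+1))\ge s$ selected factors that meet pairwise only in $x$, as required.

Suppose instead that $n\ge2^{5k^2}$. With $M=3^{k-2}s$, this implies $n\ge k^{k+2}\,k!\,M^k$. Colour the symbols other than $x$ independently and uniformly with colours $1,\ldots,l-1$. Retain a selected factor $\s$ if $\s^j(x)$ has colour $j$ for $1\le j<l$. Each is retained with probability at least $k^{-k}$, so some colouring retains at least $k!\,M^k$ of them.

The sunflower lemma of Erd\H{o}s and Rado~\cite{ER} states that among more than $l!\,(M-1)^l$ distinct $l$-sets there are $M$ whose pairwise intersections are all equal. We thus obtain $M$ retained factors whose supports have a common pairwise intersection $K\ni x$. A symbol of $K$ occupies the same position relative to $x$ in each of them, so they form a flower. Since $|K|\le k-1$, at most $k-2$ applications of Lemma~\ref{lem:shrink} complete the proof. \qed

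\subsection{Seeded Factorizations}

The \textbf{excess} of an admissible pair, or of a cycle factorization, is
\[
 e:=|\bi|-(n-1)=m-1+2g .
\]
An \textbf{$l$-seed} is a cycle factorization of excess at most $3k$ with at least $s$ factors of length $l$. A cycle factorization $F$ is \textbf{$l$-seeded} if $S\preceq F$ for some $l$-seed $S$. The flower of Proposition~\ref{prop:cactus} has excess zero, so it is a seed.

\begin{lem}\label{lem:seeded}
If $F$ is $l$-seeded on $n$ symbols, then $s(l-1)\le n-1+3k$ and $\gen{F}\supseteq\Alt{n}$.
\end{lem}

\begin{proof}
Let the seed $S$ have $n'\le n$ symbols. The bound on its excess gives $s(l-1)\le n'-1+3k$, and shows that its genus is at most $3k/2$. Since $n'>s-3k>k(3k+2)$, Lemma~\ref{lem:blocks} shows that $S$ is primitive.

Suppose that $\gen{F}$ preserves a partition into blocks of size $b$ with $1<b<n$. Then $b\le k/2$, so $\supp S$ meets several blocks. Each of these is moved by a factor of $S$ and hence lies in $\supp S$. This contradicts the primitivity of $S$. So $F$ is primitive. By Marggraf's theorem~\cite[Theorem~13.5]{Wielandt}, a primitive group of degree $n$ containing a nontrivial cycle of length less than $n/2$ contains $\Alt{n}$.
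\end{proof}

We shall use one more observation. If $(F',\s)$ and $F'$ are cycle factorizations and $\s$ meets $\supp F'$ in $j$ symbols, then deleting $\s$ lowers the excess by $j-1$ and raises $m$ by at most $j-1$. So \emph{deleting the last factor lowers the genus by at most $k-1$}. The same calculation applies to the value of $g$ given by \eqref{eq:RH} when $(\pi,\bi)$ is replaced by $(\pi\tau^{-1},\bi-\bd_h)$, for any $h$-cycle $\tau\in\Sym{n}$.

\begin{prop}\label{prop:exist}
Let $(\pi,\bi)$ be admissible with $\pi\in\Sym{n}$. Let $\bj\le\bi$ satisfy $|\bj|\le n-1+3k$ and have some entry at least $s$. Then every spin type is attained by a cycle factorization of $\pi$ with cycle index $\bi$ that is $l$-seeded for all $l$ with $j_l\ge s$.
\end{prop}

\begin{proof}
We use induction on the number of factors. If $e\le3k$, then \eqref{eq:range} provides the factorization, and it is its own seed. Otherwise $|\bi|>|\bj|$, and we choose $h$ with $i_h>j_h$.

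If $m\ge k$, choose an $h$-cycle $\tau$ transversal to $\pi$. Apply the induction hypothesis to $(\pi\tau^{-1},\bi-\bd_h)$, append $\tau$, and use Lemma~\ref{lem:append}(a).

If $m<k$, then $g\ge k+1$. Choose any $h$-cycle $\tau\in\Sym{n}$, which is possible since $n>s-3k>k$, and put $\pi'=\pi\tau^{-1}$. The pair $(\pi',\bi-\bd_h)$ is admissible of genus at least two. By induction it has suitably seeded factorizations $E$ of every spin type, and we consider $(E,\tau)$. If $d$ is odd we are done. If $d$ is even, all factors have odd length, and it suffices to show that the product of the odd order lifts of the factors of $E$ can be either lift of $\pi'$.

When $\pi'$ has odd order, this is the induction hypothesis. Otherwise the even permutation $\pi'$ has a positive even number of cycles of even length. Let $z$ be one of them. In the pin double cover of $\Sym{n}$, lifts of disjoint cycles anticommute if both have even length, and commute otherwise. So conjugation by $z$ interchanges the two lifts of $\pi'$. It preserves the orders of lifts, so $E$ and $zEz^{-1}$ give opposite products.
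\end{proof}

\subsection{Pruning Factors}

To compare two seeded factorizations, we remove the last factor of each and use induction to rearrange the rest so that a common factor, or pair of factors, appears. This is then pruned from both. The pattern is the usual one for proving that a complex of removable pieces is connected.

\begin{prop}\label{prop:unique}
Let $F_1$ and $F_2$ be $l$-seeded cycle factorizations of $\pi\in\Sym{n}$ with the same cycle index $\bi$ and the same spin type. Then $F_1\approx F_2$.
\end{prop}

\begin{proof}
We use induction on the number of factors. By \eqref{eq:range} we may assume that $m>5k$ or $g>k^2$. Then $e>3k$, so neither factorization is itself a seed. By (H4) we may assume that $F_u=(F_u',\s_u)$ for $u=1,2$, where $F_u'$ is an $l$-seeded cycle factorization. Let $\pi_u$ be its product and $\bi_u$ its cycle index.

Obtain $\bi^*\ge0$ from $\bi-s\bd_l$ by subtracting $\bd_h$ once for each of the one or two values $h$ taken by the lengths of $\s_1$ and $\s_2$. Then $\bi^*+s\bd_l\le\bi_u$ for $u=1,2$, and Lemma~\ref{lem:seeded} gives
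\begin{equation}\label{eq:spare}
 |\bi^*|\ \ge\ (n-1+e)-s(l-1)-2(k-1)\ \ge\ e-5k+2 .
\end{equation}
The same lemma shows that Proposition~\ref{prop:exist} may be used on $\supp F_u'$ with $\bj=s\bd_l$.

\smallskip
\emph{Case 1: $m>5k$.} By \eqref{eq:spare} there is an $h$ with $i_h^*\ge1$. Choose a set $W$ of at most $k$ cycles of $\pi$ such that the greatest common divisor of $l-1$ and the numbers $\alpha_j+1$ with $j\in W$ divides every $\alpha_j+1$. At most $2k$ cycles of $\pi$ meet $\supp\s_1\cup\supp\s_2$. So we can choose a set $J$ of $h$ cycles that avoid both supports and do not belong to $W$. Let $\tau$ be an $h$-cycle with one symbol in each of them. The cycles in $J$ are also cycles of $\pi_u$, so $\tau$ is transversal to $\pi$, $\pi_1$ and $\pi_2$.

By Proposition~\ref{prop:exist} and Lemma~\ref{lem:append}(a), there is an $l$-seeded $F_u''$ on $\supp F_u'$ such that $(F_u'',\tau)$ has the same product, cycle index and spin type as $F_u'$. By induction,
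\[
 F_u'\sim z(F_u'',\tau)z^{-1}\qquad\text{for some } z\in\Rot(\pi_u).
\]
Write $z=z'z''$, where $z'$ rotates the cycles in $J$ and $z''$ rotates the others. Then $z'$ lies in $\Rot(\pi)$ and commutes with $\s_u$, while $\tau$ commutes with $z''$ and $\s_u$. Hence
\[
 F_u\approx(E_u,\tau),\qquad\text{where } E_u=(z''F_u''z''^{-1},\s_u).
\]
Both $E_1$ and $E_2$ are $l$-seeded factorizations of $\pi\tau^{-1}\in\Sym{n}$ with cycle index $\bi-\bd_h$.

We have seen that $d(F_u)$ divides $d(E_u)$. Conversely, $d(E_u)$ divides every $\alpha_j+1$ by the choice of $W$, and then divides $h-1$ by \eqref{eq:merged}. So $d(E_u)=d(F_u)$, and Lemma~\ref{lem:append}(a) gives $\spin(E_1)=\spin(E_2)$. By induction, $E_1\sim yE_2y^{-1}$ with $y\in\Rot(\pi\tau^{-1})$. By (H2) we may multiply $y$ by a power of $\pi\tau^{-1}$ so that it fixes the merged cycle pointwise. Then $y$ lies in $\Rot(\pi)$ and commutes with $\tau$. Therefore $F_1\approx F_2$.

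\smallskip
\emph{Case 2: $g>k^2$.} Now \eqref{eq:spare} gives $|\bi^*|\ge2k^2-5k+4>k(k-1)$, so $i_h^*\ge3$ for some $h$. The pair $(\pi_u,\bi_u-2\bd_h)$ is admissible of genus at least $g-2(k-1)\ge2$. Choose an $h$-cycle $\tau$ supported in $\supp F_u'$. By Proposition~\ref{prop:exist} and Lemma~\ref{lem:append}(b), there is an $l$-seeded $F_u''$ on $\supp F_u'$ such that $(F_u'',\tau,\tau^{-1})$ has the same product, cycle index and spin type as $F_u'$. By induction, $F_u'$ is Hurwitz equivalent to a conjugate of this factorization. Moving the pair past $\s_u$ by (H3), we obtain
\[
 F_u\sim(E_u,\tau_u,\tau_u^{-1}),
\]
where $\tau_u$ is an $h$-cycle and $E_u$ is an $l$-seeded factorization of $\pi\in\Sym{n}$ with cycle index $\bi-2\bd_h$.

Lemma~\ref{lem:append}(b) gives $\spin(E_1)=\spin(E_2)$, so by induction $E_1\sim yE_2y^{-1}$ with $y\in\Rot(\pi)$. By Lemma~\ref{lem:seeded}, $\gen{E_1}$ contains $\Alt{n}$, and $n\ge h+2$. So $\tau_1$ is conjugate to $y\tau_2y^{-1}$ under $\gen{E_1}$. Now (H3) yields $F_1\sim yF_2y^{-1}$.
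\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:main}:}
Under either bound we have $n\ge13k^5$. Since $|\bi|\ge n-1$, some entry $i_l$ is at least $s$. Proposition~\ref{prop:exist} with $\bj=s\bd_l$ gives a seeded factorization of each spin type, and these are primitive by Lemma~\ref{lem:seeded}.

Let $F_1$ and $F_2$ be primitive and of the same spin type. By Proposition~\ref{prop:cactus}, $F_u$ is $l_u$-seeded for some $l_u$. If $l_1=l_2$, then $F_1\approx F_2$ by Proposition~\ref{prop:unique}. Otherwise put $\bj=s\bd_{l_1}+s\bd_{l_2}$, so that $\bj\le\bi$ and $|\bj|\le2sk\le n$. Proposition~\ref{prop:exist} gives a factorization $F_3$ of the same spin type that is both $l_1$-seeded and $l_2$-seeded. Then $F_1\approx F_3\approx F_2$ by Proposition~\ref{prop:unique}. \qed

\subsection{Further Results}\label{ssec:further}

Primitivity, the order of $\Theta$, and the parity of $h^0(X,\Theta^{d/2})$ are preserved by automorphisms of the field $\C$. Consequently each component in Theorems~\ref{thm:main} and~\ref{thm:frequent} is defined over $\mathbb{Q}$.

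We have not tried to optimize the bounds. The only step that is not polynomial in $k$ is the extraction of a cactus when the genus is large. Propositions~\ref{prop:exist} and~\ref{prop:unique} need only a cactus with $13k^2$ factors, so a polynomial bound in Proposition~\ref{prop:cactus}, uniform in $g$, would give one in Theorem~\ref{thm:main}. Some hypothesis is unavoidable, since a factorization with two factors admits no Hurwitz moves beyond an exchange and conjugation by powers of $\pi$. We do not know whether the conclusion holds as soon as the number of factors exceeds an absolute constant and each factor fixes at least three symbols. Nor have we classified the imprimitive factorizations, which by Lemma~\ref{lem:blocks} occur only when $g\ge n/(2k)-1$.

\begin{thebibliography}{99}

\bibitem{AP} M.~Artebani and G.~P. Pirola, \emph{Algebraic functions with even monodromy}, Proc. Amer. Math. Soc. \textbf{133} (2005), 331--341.

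\bibitem{BCGGM} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky, and M.~M\"oller, \emph{Strata of $k$-differentials}, Algebr. Geom. \textbf{6} (2019), 196--233.

\bibitem{BI} G.~Berkolaiko and J.~Irving, \emph{Inequivalent factorizations of permutations}, J. Combin. Theory Ser. A \textbf{140} (2016), 1--37.

\bibitem{Boissy} C.~Boissy, \emph{Connected components of the strata of the moduli space of meromorphic differentials}, Comment. Math. Helv. \textbf{90} (2015), 255--286.

\bibitem{CF} D.~Chen and G.~Faraco, \emph{Period realization of meromorphic differentials with prescribed invariants}, Forum Math. Sigma \textbf{12} (2024).

\bibitem{CKT} C.~Ciliberto, A.~L. Knutsen, and S.~Torelli, \emph{On the Hurwitz existence problem for branched covers of the projective line}, arXiv:2604.18782.

\bibitem{ER} P.~Erd\H{o}s and R.~Rado, \emph{Intersection theorems for systems of sets}, J. London Math. Soc. \textbf{35} (1960), 85--90.

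\bibitem{Fried} M.~D. Fried, \emph{Alternating groups and moduli space lifting invariants}, Israel J. Math. \textbf{179} (2010), 57--125.

\bibitem{FV} M.~D. Fried and H.~V\"olklein, \emph{The inverse Galois problem and rational points on moduli spaces}, Math. Ann. \textbf{290} (1991), 771--800.

\bibitem{GJ} I.~P. Goulden and D.~M. Jackson, \emph{Transitive factorizations in the symmetric group, and combinatorial aspects of singularity theory}, European J. Combin. \textbf{21} (2000), 1001--1016.

\bibitem{Hurwitz} A.~Hurwitz, \emph{Ueber Riemann'sche Fl\"achen mit gegebenen Verzweigungspunkten}, Math. Ann. \textbf{39} (1891), 1--60.

\bibitem{Irving} J.~Irving, \emph{Minimal transitive factorizations of permutations into cycles}, Canad. J. Math. \textbf{61} (2009), 1092--1117.

\bibitem{Jarvis} T.~J. Jarvis, \emph{Geometry of the moduli of higher spin curves}, Internat. J. Math. \textbf{11} (2000), 637--663.

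\bibitem{Kluitmann} P.~Kluitmann, \emph{Hurwitz action and finite quotients of braid groups}, Contemp. Math. \textbf{78} (1988), 299--325.

\bibitem{KZ} M.~Kontsevich and A.~Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. \textbf{153} (2003), 631--678.

\bibitem{Kulikov} Vik.~S. Kulikov, \emph{Factorization semigroups and irreducible components of the Hurwitz space}, Izv. Math. \textbf{75} (2011), 711--748.

\bibitem{LZ} S.~K. Lando and A.~K. Zvonkin, \emph{Graphs on Surfaces and Their Applications}, Springer, 2004.

\bibitem{Lazarsfeld} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem{Lee} M.~Lee, \emph{Connected components of strata of residueless meromorphic differentials}, preprint, 2023.

\bibitem{LO} F.~Liu and B.~Osserman, \emph{The irreducibility of certain pure-cycle Hurwitz spaces}, Amer. J. Math. \textbf{130} (2008), 1687--1708.

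\bibitem{Mumford} D.~Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{4} (1971), 181--192.

\bibitem{Natanzon} S.~M. Natanzon, \emph{Topology of 2-dimensional coverings and meromorphic functions on real and complex algebraic curves}, Selecta Math. Soviet. \textbf{12} (1993), 251--291.

\bibitem{Serre} J.-P. Serre, \emph{Rev\^etements \`a ramification impaire et th\^eta-caract\'eristiques}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{311} (1990), 547--552.

\bibitem{Wajnryb} B.~Wajnryb, \emph{Orbits of Hurwitz action for coverings of a sphere with two special fibers}, Indag. Math. (N.S.) \textbf{7} (1996), 549--558.

\bibitem{Wielandt} H.~Wielandt, \emph{Finite Permutation Groups}, Academic Press, 1964.

\end{thebibliography}

\end{document}
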